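\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[capitalize]{cleveref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vo}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Strongly regular graphs and two-distance tight frames of every asymptotic shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


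\begin{abstract}
Let a strongly regular graph have $n$ vertices and valency $k$, and let $f$ be the multiplicity of its larger restricted eigenvalue. Call $(k/n,f/n)$ the shape of the graph. The classical dense families have shapes that approach the diagonals of the unit square or special vertical and horizontal lines. We prove that every point of the unit square is a limit of shapes of primitive strongly regular graphs. Consequently there are two-distance tight frames whose redundancy and whose ratio of inner products approach any two independently prescribed values. This settles, for matrices with real entries, the asymptotic form of an existence problem whose $\{1,-1\}$ version is the study of balanced splittable Hadamard matrices. The proof gives infinite families with explicit parameters for a dense set of limiting shapes. It combines building blocks of arbitrary dyadic density, quadratic forms that prescribe the signs of character sums, a tensor construction that joins blocks having different spectra, and Wilson's theorem on graph decompositions.
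\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

Strongly regular graphs link design theory, finite geometry, coding theory and the theory of frames \cite{BvM}. Their parameters obey strong arithmetic conditions, and most constructions rest on a particular algebraic structure. Our concern is the range of parameters that can occur when the number of vertices is large.

\begin{definition}\label{Defn:shape}
A \emph{strongly regular graph} with parameters $(n,k,\lambda,\mu)$ is a $k$-regular graph on $n$ vertices in which two distinct vertices have $\lambda$ common neighbors if they are adjacent and $\mu$ otherwise. It is \emph{primitive} if $0<\mu<k$. Its adjacency matrix then has two eigenvalues $r>s$ on the space orthogonal to the all-ones vector~$\vo$. If $f$ is the multiplicity of $r$, the \emph{shape} of the graph is $(k/n,f/n)$.
\end{definition}

The shape has a geometric meaning. A \emph{two-distance tight frame} \cite{BGOY} is a real $\ell\times n$ matrix whose rows are orthogonal and of equal norm, whose columns are of equal norm, and whose distinct columns have only two inner products $a>b$. Projection onto the $r$-eigenspace of a strongly regular graph gives such a frame. The second coordinate of the shape is then $\ell/n$, and the first is $|b|/(a-b)$ up to an error $|s|/n$.

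A two-distance tight frame made up of rows of a Hadamard matrix is a \emph{balanced splittable Hadamard matrix}, a notion due to Kharaghani and Suda~\cite{KS}. Jedwab, Li and Simon \cite{JLS} asked for which $(n,\ell,a,b)$ these matrices exist, and organized the problem around the associated strongly regular graph. A more basic question lies underneath, in which the entries are allowed to be any real numbers. Which pairs of values can $\ell/n$ and $a/b$ approach? In terms of graphs, which points are limits of shapes? We answer this question completely.

\begin{theorem}\label{Thm:main}
For every $(x,y)\in[0,1]^2$ there is a sequence of primitive strongly regular graphs with $n\to\infty$ and $k/n\to x$ and $f/n\to y$.
\end{theorem}

\cref{Thm:main} is a consequence of the following families.

\begin{theorem}\label{Thm:family}
Let $q$ and $q'$ be powers of $2$, let $c$ and $e'$ be odd positive integers, and put $e=ce'$. Suppose that
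\begin{equation}\label{Eq:hyp}
e'<q'\le q \quad\mbox{and}\quad 2e<q.
\end{equation}
Then there is a positive integer $N_0$ with the following property. For each $B=2^N$, where $N$ is a positive multiple of $N_0$, the number
\[
v=1+\frac{c(q'-e')(B-1)}{q-e}
\]
is an integer, and there is a primitive strongly regular graph with
\[
n=vB,\qquad k=\frac{e}{q}(v-1)B,\qquad r=\frac{c(q'-e')}{q}B,\qquad s=-\frac{e}{q}B,\qquad f=\frac{e'}{q'}\,v(B-1).
\]
The shapes of these graphs tend to $(e/q,\,e'/q')$.
\end{theorem}

The other parameters are $\mu=k+rs$ and $\lambda=\mu+r+s$. The case $c=e'=1$ has the parameters found by Wallis~\cite{Wallis}. For an example away from the classical shapes, take $(q,q',c,e')=(32,8,3,3)$. This gives graphs on $B(15B+8)/23$ vertices with $r=15B/32$ and $s=-9B/32$, whose shapes tend to $(9/32,\,3/8)$. \cref{Tab:shapes} compares \cref{Thm:family} with some earlier constructions.

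We do not settle the corresponding question for Hadamard matrices. Indeed, for $c>1$ our graphs are not associated with any balanced splittable Hadamard matrix (see \cref{Rem:BSHM}).

\cref{Sec:prev} reviews earlier constructions and states the results that we quote.
\cref{Sec:assembly} reduces the problem to finding one finite object, which we call a patch, subject to a parity condition.
\cref{Sec:ingredients} provides the ingredients of a patch, and \cref{Sec:patch} constructs it.
\cref{Sec:proofs} proves \cref{Thm:main,Thm:family} and gives the consequence for frames.
\cref{Sec:open} lists some problems that remain open.

\begin{table}[ht!]
\caption{Limits of shapes of primitive strongly regular graphs. Taking complements replaces $(x,y)$ by $(1-x,1-y)$. Here $u\ge2$ is an integer and $w$ is a prime power.}
\label{Tab:shapes}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
construction & limit of $(k/n,f/n)$ & source \\ \hline
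Latin square type & $(x,x)$ for all $x$ & see \cite{BvM} \\
negative Latin square type & $(x,1-x)$ for all $x$ & see \cite{BWX} \\
Steiner systems and Hadamard matrices & $(1/2,\,1/u)$ & \cite{GS} \\
Steiner systems and affine designs & $(1/w,\,1/u)$ & \cite{Wallis,FDF} \\ \hline
patches & $(x,y)$ for all $x$ and $y$ & \cref{Thm:main} \\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Previous results}\label{Sec:prev}

In this section, we describe the closest earlier work, state three known results, and fix notation.

\subsection{Earlier constructions}

The constructions nearest to ours are those of Goethals and Seidel \cite{GS}, Wallis \cite{Wallis} and Fon-Der-Flaass \cite{FDF}, together with their generalization by Muzychuk~\cite{Muz}. The vertices are divided into classes of equal size, and the space of real functions on each class is decomposed into orthogonal pieces by means of an affine design. A Steiner system on the set of classes then dictates which pieces interact. The first coordinate of the shape comes from the affine design and the second from the block size of the Steiner system, which is why both are reciprocals of integers in the last two classical rows of \cref{Tab:shapes}. We keep this overall plan and replace both of its local ingredients.

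The use of subsets of an abelian group whose nonzero character sums have constant modulus, and occur at disjoint sets of characters, goes back to McFarland~\cite{McF}. Davis and Jedwab~\cite{DJ} developed it into the theory of building blocks.

The partial difference sets of Latin square type and negative Latin square type used in \cite{JLS} have limiting shapes on the two diagonals. The recent families of Golubyatnikov \cite{Gol} are also of negative Latin square type. We refer to \cite{BvM} for a catalogue of constructions. We know of no earlier result showing that the limits of shapes are dense in some open subset of the square.

\subsection{Quoted results}

\begin{result}[{see \cite[Section 9.1]{BH}}]\label{Res:eig}
Suppose that the adjacency matrix of a $k$-regular graph has exactly two eigenvalues $r>s$ on $\vo^\perp$. Then the graph is strongly regular, with $\mu=k+rs$ and $\lambda=\mu+r+s$.
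\end{result}

The next result is Wilson's decomposition theorem in the case of a regular graph.

\begin{result}[\cite{Wil76}]\label{Res:Wilson}
Let $\Delta$ be a $D$-regular graph on $m$ vertices, where $D\ge1$. For all sufficiently large $v$ satisfying $D\mid v-1$ and $mD\mid v(v-1)$, the edges of the complete graph $K_v$ can be partitioned into copies of~$\Delta$.
\end{result}

The last is a standard consequence of Weil's bound for multiplicative character sums.

\begin{result}[{see \cite[Theorem 2.2]{BP}}]\label{Res:Weil}
Fix positive integers $R$ and $t$, and let $B\equiv1\pmod R$ be a prime power. Let $a_1,\dots,a_t$ be distinct elements of $\F_B$, and let $C_1,\dots,C_t$ be cosets of the subgroup of index $R$ in $\F_B^\times$. The number of $z\in\F_B$ for which $z+a_i\in C_i$ for all $i$ is $B/R^t+O(\sqrt B)$, where the implied constant depends only on $R$ and~$t$.
\end{result}

\subsection{Notation}

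A \emph{space} is a finite-dimensional vector space over $\F_2$, and $U^*$ is the dual of the space~$U$. We write $\Tr$ for the trace from a finite field of characteristic $2$ to~$\F_2$. For $g\colon U^*\to\R$ and $\chi\in U$, put
\[
\wh g(\chi)=\frac1{|U|}\sum_{a\in U^*}g(a)(-1)^{\ip{\chi}{a}}.
\]
We call these numbers the \emph{coefficients} of $g$; the coefficient $\wh g(0)$ is its mean. If $g$ takes values in $\{0,1\}$ and has mean $\rho$, then Parseval's identity gives
\begin{equation}\label{Eq:Parseval}
\sum_{\chi\ne0}\wh g(\chi)^2=\rho(1-\rho).
\end{equation}
Let $\iota\colon V\to U$ be an injective linear map with adjoint $\iota^*\colon U^*\to V^*$, and let $g\colon V^*\to\R$. Then the coefficient of $g\circ\iota^*$ at $\iota(w)$ is $\wh g(w)$, and its coefficients outside $\iota(V)$ are zero. Translating a function by $a$ multiplies its coefficient at $\chi$ by $(-1)^{\ip\chi a}$.

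\section{Strongly regular graphs from patches}\label{Sec:assembly}

In this section, we define a patch and show that a single patch with suitable parity gives infinitely many strongly regular graphs.

\subsection{Patches}

\begin{definition}\label{Defn:patch}
Let $0<\rho<1$ and $\theta>0$. Let $\Gamma$ be a finite simple graph and $U$ a space, and let each edge $xx'$ of $\Gamma$ carry a function $g_{xx'}=g_{x'x}\colon U^*\to\{0,1\}$ of mean~$\rho$. For nonzero $\chi\in U$, let $M_\chi$ be the symmetric matrix whose $(x,x')$ entry is $\wh{g_{xx'}}(\chi)$ if $xx'$ is an edge, and $0$ otherwise. The \emph{port set} of a vertex $x$ is
\[
R_x=\{\chi\in U\setminus\{0\} : \mbox{row $x$ of $M_\chi$ is nonzero}\}.
\]
These data form a \emph{$(\rho,\theta)$-patch} if every $M_\chi$, with its zero rows and columns deleted, has all its eigenvalues in $\{\theta,-\rho\}$.
\end{definition}

\begin{lemma}\label{Lemma:degree}
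In a $(\rho,\theta)$-patch, the vertex $x$ has degree $\theta|R_x|/(1-\rho)$.
\end{lemma}
\begin{proof}
Let $\chi\in R_x$. After the deletion of zero rows and columns we have $(M_\chi-\theta I)(M_\chi+\rho I)=0$. Since $M_\chi$ has zero diagonal, the $(x,x)$ entry of $M_\chi^2$ is $\theta\rho$. Summing over $\chi$ and using \eqref{Eq:Parseval} gives $\rho(1-\rho)\deg x=\theta\rho|R_x|$.
\end{proof}

\subsection{Assembly}

Each vertex of a patch will stand for a class of vertices of the final graph. Every nonzero character of the class must be used by exactly one copy of the patch. The next lemma arranges this by Wilson's method of cyclotomy~\cite{Wil72}.

\begin{lemma}\label{Lemma:tile}
Let $R_1,\dots,R_t$ be subsets of $U\setminus\{0\}$, and suppose that $R=\sum_j|R_j|$ is odd. Let $B\equiv1\pmod R$ be a sufficiently large power of~$2$. Then there are injective linear maps $\varphi_{i,j}\colon U\to\F_B$, for $1\le i\le(B-1)/R$ and $1\le j\le t$, such that the sets $\varphi_{i,j}(R_j)$ partition~$\F_B^\times$.
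\end{lemma}
\begin{proof}
Place $R_j$ in the $j^\text{th}$ summand of $U^t$, and let $X\subset U^t$ be the union of these sets, so that $|X|=R$. Choose an injective linear map $\gamma\colon U^t\to\F_B$, and let $C$ be the subgroup of index $R$ in $\F_B^\times$. By \cref{Res:Weil}, there is $z\notin\gamma(U^t)$ for which the elements
\[
\varphi(\chi)=\gamma(\chi)\big(\gamma(\chi)+z\big),\qquad\chi\in X,
\]
lie one in each coset of~$C$. The same formula defines a map $\varphi$ on $U^t$. It is linear because the characteristic is $2$, and injective because $z\notin\gamma(U^t)$. The sets $\omega\varphi(X)$ for $\omega\in C$ partition $\F_B^\times$. Restrict the maps $\omega\varphi$ to the $t$ summands.
\end{proof}

\begin{proposition}\label{Prop:assembly}
Suppose that the vertices of a $(\rho,\theta)$-patch can be partitioned into sets of size $m$, so that vertices in the same set have the same port set. Suppose also that $R=\frac1m\sum_x|R_x|$ is odd. Then there is an odd integer $L$ for which the following holds whenever $B\equiv1\pmod L$ is a sufficiently large power of~$2$. The number
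\[
v=1+\frac{\theta(B-1)}{1-\rho}
\]
is an integer. If $m\mid v$, then there is a regular graph on $vB$ vertices, of valency $\rho(v-1)B$, all of whose eigenvalues on $\vo^\perp$ lie in $\{\theta B,-\rho B\}$.
\end{proposition}

\begin{proof}
Name the vertices of the patch $\Gamma$ as $(i,j)$, for $1\le i\le m$ and $1\le j\le t$, so that $(i,j)$ has port set $R_j$. We say that $(i,j)$ has \emph{type}~$j$. Then $R=\sum_j|R_j|$.

We first make a regular graph from copies of $\Gamma$. Choose distinct powers $s_{ij}$ of $2$, and an odd integer $M>2\max s_{ij}$. The differences between distinct $s_{ij}$ are then nonzero and distinct modulo~$M$. For each $z\in\Z_M$, embed $\Gamma$ in $\{1,\dots,m\}\times\Z_M$ by $(i,j)\mapsto(i,s_{ij}+z)$. These $M$ copies are edge-disjoint. In their union $\Delta$, each vertex occurs exactly once with each type. By \cref{Lemma:degree}, the graph $\Delta$ is regular of degree $D=\theta R/(1-\rho)$, and it has $mM$ vertices.

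Put $L=RM$. Then $v-1=D(B-1)/R$ is a multiple of $DM$. Assume that $m\mid v$. By \cref{Res:Wilson}, the graph $K_v$ decomposes into copies of $\Delta$, and hence into copies of~$\Gamma$. Each point of $K_v$ lies in $(B-1)/R$ copies of $\Delta$. For each $j$, it therefore has type $j$ in exactly $(B-1)/R$ copies of~$\Gamma$. For each point $x$ and each $j$, assign the maps $\varphi_{i,j}$ of \cref{Lemma:tile} bijectively to these copies. Write $\varphi_{x,\Gamma'}$ for the map assigned at $x$ to the copy $\Gamma'$.

Let $A$ be the dual of the space $\F_B$. We define a graph on the pairs $(x,a)$, where $x$ is a point of $K_v$ and $a\in A$. Vertices with the same first coordinate are not adjacent. For $x\ne x'$, let $\Gamma'$ be the copy of $\Gamma$ containing the edge $xx'$, and join $(x,a)$ to $(x',a')$ when
\[
g_{xx'}\big(\varphi_{x,\Gamma'}^*(a)+\varphi_{x',\Gamma'}^*(a')\big)=1.
\]
For $\xi\in\F_B$, let $\mathbf e(x,\xi)$ be the column vector with entry $(-1)^{\ip\xi a}$ at $(x,a)$ for each $a$, and zeros elsewhere. These vectors form an orthogonal basis, and each has squared norm~$B$. Fourier expansion of the functions $g_{xx'}$ shows that the adjacency matrix is
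\[
\sum_{x\ne x'}\ \sum_{\chi\in U}\wh{g_{xx'}}(\chi)\ \mathbf e\big(x,\varphi_{x,\Gamma'}(\chi)\big)\,\mathbf e\big(x',\varphi_{x',\Gamma'}(\chi)\big)^T,
\]
where $\Gamma'$ depends on $xx'$ as above. Given $x$, each nonzero $\xi$ equals $\varphi_{x,\Gamma'}(\chi)$ for exactly one copy $\Gamma'$ through $x$ and one $\chi$ in the port set of $x$ in~$\Gamma'$. In this basis, the adjacency matrix is therefore $B$ times a direct sum. One summand is $\rho(J_v-I_v)$, where $J_v$ is the all-ones matrix, and it acts on the vectors $\mathbf e(x,0)$. The others are the matrices $M_\chi$ with zero rows and columns deleted, taken once for each copy of~$\Gamma$. The first summand shows that $\vo$ is an eigenvector with eigenvalue $\rho(v-1)B$, and its other eigenvalues give $-\rho B$. The remaining summands give $\theta B$ and $-\rho B$.
\end{proof}

\section{Building blocks and signs}\label{Sec:ingredients}

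In this section, we construct functions whose nonzero coefficients away from $0$ have constant modulus, and signed graphs with two eigenvalues. We then give a device for changing the signs of coefficients without changing the mean.

\subsection{Blocks and signed graphs}

The following functions are building blocks in the sense of \cite{DJ}. They arise by intersecting a union of elements of the Desarguesian spread, as used by Dillon~\cite{Dil}, with an affine hyperplane.

\begin{lemma}\label{Lemma:block}
Let $q\ge2$ be a power of $2$, and let $e$ be an integer with $0\le e\le q$. There is a space $V$ and a function $g\colon V^*\to\{0,1\}$ of mean $e/q$ such that $\wh g(\chi)\in\{0,\pm1/q\}$ for all $\chi\ne0$. Exactly $e(q-e)$ of these coefficients are nonzero.
\end{lemma}
\begin{proof}
Let $F_0$ be the kernel of $\Tr$ on $\F_q$, fix $z_0\in\F_q$ with $\Tr z_0=1$, and choose $I\subseteq\F_q$ of size~$e$. Take $V^*=\F_q\times F_0$, and let $g(u,z)=1$ exactly when $u/(z+z_0)\in I$. The characters of $V^*$ have the form $(-1)^{\Tr(\xi u+\xi'z)}$, and this character is principal exactly when $\xi=0$ and $\xi'\in\F_2$. The corresponding coefficient of $g$ is
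\[
\frac2{q^2}\sum_{b\in I}(-1)^{\Tr(\xi bz_0)}\sum_{z\in F_0}(-1)^{\Tr((\xi b+\xi')z)}
=\frac1q\sum_{b\in I,\ \xi b+\xi'\in\F_2}(-1)^{\Tr(\xi bz_0)}.
\]
For $\xi=0$, this is $e/q$ if the character is principal and $0$ otherwise. For $\xi\ne0$, exactly two elements $b$ of $\F_q$ satisfy $\xi b+\xi'\in\F_2$. They differ by $1/\xi$, so their signs $(-1)^{\Tr(\xi bz_0)}$ are opposite. The coefficient is therefore $0$ or $\pm1/q$. The count follows from~\eqref{Eq:Parseval}.
\end{proof}

\begin{lemma}\label{Lemma:signedgraph}
Let $q'$ be a power of $2$, and let $e'$ and $c$ be positive integers with $e'<q'$. There is a symmetric matrix $\Pi$ over $\{0,1,-1\}$, with zero diagonal, all of whose eigenvalues lie in $\{c(q'-e'),\,-ce'\}$.
\end{lemma}
\begin{proof}
Take $g$ and $V$ from \cref{Lemma:block} with parameters $(q',e')$. The matrix $\big(q'\,\wh g(\chi+\chi')\big)_{\chi,\chi'\in V}$ has eigenvalues $q'g(a)\in\{0,q'\}$, and its diagonal entries are~$e'$. Subtracting $e'I$ gives a matrix $\Pi_1$ that deals with the case $c=1$.

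For general $c$, take a symmetric matrix $A_c$ over $\{0,1,-1\}$ with $A_c^2=cI$. As in \cite{Huang}, one may take $A_1=(1)$ and
$A_{c+1}=\left(\begin{smallmatrix}A_c&I\\I&-A_c\end{smallmatrix}\right)$.
Consider Kronecker products having one factor for each element of~$V$. Let $O_\chi$ be the product with $A_c$ in position $\chi$ and identity matrices elsewhere. For $\chi\ne\chi'$, the matrix $O_\chi O_{\chi'}^T$ has entries in $\{0,1,-1\}$. Let $\Pi$ be the block matrix with blocks $\Pi_1(\chi,\chi')O_\chi O_{\chi'}^T$. Since each $O_\chi/\sqrt c$ is orthogonal, $\Pi$ is similar to $c\,\Pi_1\otimes I$.
\end{proof}

\subsection{Prescribing signs}

Complementing a $\{0,1\}$-valued function negates its coefficients away from $0$, but it also replaces the mean $\rho$ by $1-\rho$. We shall instead change signs by translating the function through an amount $\nu(z)$ that depends on a new variable~$z$. The next lemma supplies the maps~$\nu$. Its proof uses quadratic forms of Maiorana--McFarland type, arranged in a family with nondegenerate differences in the manner of Cameron and Seidel~\cite{CS}.

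\begin{lemma}\label{Lemma:signs}
Let $\cC$ be a set of finite size at least $3$, let $\cP$ be the set of its $2$-subsets, and fix $P_*\in\cP$. Let $\Psi$ be a subspace of a space $E$, and let $S\subseteq E\setminus\Psi$ meet each coset of $\Psi$ in at most two elements. Then there is a nonzero space $Z$ with the following property. For all functions $\sigma_P\colon S\to\{1,-1\}$ $(P\in\cP)$, there are maps
\[
\nu_P\colon Z\to E^*\quad(P\in\cP)\qquad\mbox{and}\qquad D_i\colon S\times Z^*\to\{1,-1\}\quad(i\in\cC)
\]
such that:
\begin{enumerate}[$(i)$]
\item $\nu_P(0)=0$ for each $P$, and $\nu_{P_*}(z)$ vanishes on $\Psi$ for each $z$;
\item for each $P=\{i,j\}$ and $\chi\in S$ and $\zeta\in Z^*$,
\[
\frac1{|Z|}\sum_{z\in Z}(-1)^{\ip{\chi}{\nu_P(z)}+\ip\zeta z}=|Z|^{-1/2}\,\sigma_P(\chi)\,D_i(\chi,\zeta)\,D_j(\chi,\zeta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i_*\in P_*$. Multiplying $D_{i_*}$, and every $\sigma_P$ with $i_*\in P$, by the function $\sigma_{P_*}$ leaves $(ii)$ unchanged. We may therefore assume that $\sigma_{P_*}=1$. If maps $\nu_P$ on $Z$ serve for the functions $\sigma_P$, and maps $\nu'_P$ on $Z'$ serve for the functions $\sigma'_P$, then the maps $\nu_P(z)+\nu'_P(z')$ on $Z\oplus Z'$ serve for the products $\sigma_P\sigma'_P$. So it is enough to fix $P_0\ne P_*$, and to find one space $Z$ that serves whenever $\sigma_P=1$ for all $P\ne P_0$. Write $P_0=\{i_0,j_0\}$ with $j_0\notin P_*$.

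Let $F$ be a large finite field of characteristic~$2$. Choose distinct elements $\alpha_i\in F$ for $i\in\cC$, and a linear map $\gamma\colon E\to F$ with kernel~$\Psi$. Choose $\omega\in F\setminus\gamma(E)$ so that the elements $1/(\omega+x)$, for $x\in\gamma(E)$, are linearly independent over~$\F_2$. This is possible because each of the fewer than $2^{|E|}$ possible dependencies is a nonzero rational function of $\omega$ having fewer than $|E|$ zeros. The map
\[
\delta(\chi)=\gamma(\chi)\big(\gamma(\chi)+\omega\big)
\]
is linear, vanishes on $\Psi$, and is nonzero on~$S$. Let $\beta\colon E\to F$ be a linear map to be chosen.

Take $Z=F^2$, and write $\ip\zeta z=\Tr(\zeta_1z_1+\zeta_2z_2)$. Square brackets will denote the truth value, $1$ or $0$, of a statement. For $P=\{i,j\}$, put $\alpha_P=\alpha_i+\alpha_j$ and define $\nu_P$ by
\[
\ip\chi{\nu_P(z)}=\Tr\left(\frac{\delta(\chi)z_1z_2+[i_0\in P]\,\gamma(\chi)z_2+[j_0\in P]\,\beta(\chi)z_1}{\alpha_P}\right).
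\]
Then $(i)$ holds, because $j_0\notin P_*$.

Fix $\chi\in S$, and omit it from the notation. In the sum in $(ii)$, summation over $z_2$ forces $z_1=(\alpha_P\zeta_2+[i_0\in P]\gamma)/\delta$. The left side of $(ii)$ is therefore $|F|^{-1}(-1)^\epsilon$, where
\[
\epsilon=\Tr\left(\frac{\alpha_P\zeta_1\zeta_2+[i_0\in P]\,\gamma\zeta_1+[j_0\in P]\,\beta\zeta_2}{\delta}\right)
+[P=P_0]\,\Tr\left(\frac{\beta}{\alpha_{P_0}(\gamma+\omega)}\right).
\]
The first term is $d_i+d_j$, where $d_i=\Tr\big((\alpha_i\zeta_1\zeta_2+[i=i_0]\gamma\zeta_1+[i=j_0]\beta\zeta_2)/\delta\big)$. Put $D_i=(-1)^{d_i}$.

It remains to choose $\beta$ so that the second term gives $\sigma_{P_0}$. After absorbing the constant $\alpha_{P_0}$, it is enough to show that the linear map
\[
\beta\mapsto\Big(\Tr\frac{\beta(\chi)}{\gamma(\chi)+\omega}\Big)_{\chi\in S}
\]
is onto $\F_2^S$. Otherwise, there is a nonempty set $S'\subseteq S$ over which these coordinates sum to zero for every~$\beta$. Taking $\beta(\chi)=\ip\chi a y$, where $a\in E^*$ and $y$ ranges over $F$, gives
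\[
\sum_{\chi\in S'}\frac{\ip\chi a}{\gamma(\chi)+\omega}=0\quad\mbox{for all }a\in E^*.
\]
By the choice of $\omega$, the elements of $S'$ in each coset of $\Psi$ must sum to zero. This is impossible for a set of one or two nonzero vectors.
\end{proof}

\section{Construction of a patch}\label{Sec:patch}

In this section, we fix $q,q',c,e',e$ as in \cref{Thm:family}, put
\[
\rho=\frac eq\qquad\mbox{and}\qquad\theta=\frac{c(q'-e')}q,
\]
and prove the following result.

\begin{proposition}\label{Prop:patch}
There is a $(\rho,\theta)$-patch satisfying the hypotheses of \cref{Prop:assembly} with $m=q'$.
\end{proposition}

We first explain the plan. \cref{Lemma:signs} lets us impose the signs of the matrix $\Pi$ of \cref{Lemma:signedgraph} on the blocks of \cref{Lemma:block}. However, the resulting port sets are products with $Z^*$ and so have even size. To obtain an odd number of ports, we use a small \emph{core} whose edges carry modified blocks. A modified block has one coefficient that can be prescribed directly, and this coefficient is left untouched by \cref{Lemma:signs}. Its remaining coefficients are absorbed by an auxiliary graph whose other edges carry ordinary blocks. The two kinds of block have different supports, and we reconcile them by taking ports in a tensor product.

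\subsection{The blocks}\label{Subsec:blocks}

Let $g_0\colon V^*\to\{0,1\}$ be given by \cref{Lemma:block} with parameters $(q,e)$. Let $T$ be the set of nonzero $\chi\in V$ with $\wh{g_0}(\chi)\ne0$. Then $|T|=e(q-e)$ is odd.

Let $Y$ be a space of size $q'$, choose $J\subset Y^*$ of size $e'$, and put
\[
h(y)=c\sum_{a\in J}(-1)^{\ip ya}\qquad(y\in Y).
\]
Each $h(y)$ is odd and satisfies $|h(y)|\le e$. The matrix $\big(h(x+x')\big)_{x,x'\in Y}$ has eigenvalues $0$ and $cq'$, and diagonal entries~$e$. Therefore the matrix $H$ with zero diagonal and with
\begin{equation}\label{Eq:H}
H(x,x')=h(x+x')/q\quad\mbox{for }x\ne x'
\end{equation}
has eigenvalues $\theta$ and $-\rho$.

For each nonzero $y\in Y$, the numbers $(e\pm h(y))/2$ are integers between $0$ and $q/2$, by~\eqref{Eq:hyp}. Apply \cref{Lemma:block} with parameters $\big(q/2,\,(e\pm h(y))/2\big)$ to obtain functions $g_y^\pm$ on the duals of spaces $V_y^\pm$. Let
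\[
W=\langle\psi\rangle\oplus\bigoplus_{y\ne0}\big(V_y^+\oplus V_y^-\big),
\]
where $\psi$ is a new basis vector, and define $g_y\colon W^*\to\{0,1\}$ by
\[
g_y(a)=\begin{cases}
g_y^+\big(a|_{V_y^+}\big)&\mbox{if }\ip\psi a=0,\\
g_y^-\big(a|_{V_y^-}\big)&\mbox{if }\ip\psi a=1.
\end{cases}
\]
Then
\begin{equation}\label{Eq:gy}
\wh{g_y}(0)=\rho\qquad\mbox{and}\qquad\wh{g_y}(\psi)=h(y)/q.
\end{equation}
For nonzero $w\in V_y^\pm$, the coefficients of $g_y$ at $w$ and at $w+\psi$ have half the modulus of the coefficient of $g_y^\pm$ at~$w$. All other coefficients vanish. Let $T_y$ be the set of $w\in W\setminus\{0,\psi\}$ with $\wh{g_y}(w)\ne0$. It follows that $\wh{g_y}(w)=\pm1/q$ on $T_y$, and that the sets $T_y$ are pairwise disjoint. They are nonempty, since \eqref{Eq:Parseval} gives $|T_y|=e(q-e)-h(y)^2\ge e(q-2e)>0$.

\subsection{The ports}\label{Subsec:ports}

Take $\Pi$ from \cref{Lemma:signedgraph}, so that the eigenvalues of $\Pi/q$ lie in $\{\theta,-\rho\}$. Let $K$ index its rows, and choose $u_1,u_2\in K$ with $\Pi(u_1,u_2)\ne0$. Let $\cC=K\cup\{\infty_1,\infty_2\}$ be a set of \emph{colors}. Put $\bar u=u$ for $u\in K$, and $\overline{\infty_1}=u_1$ and $\overline{\infty_2}=u_2$. Let $\cP$ be the set of $2$-subsets of $\cC$, and let $P_*=\{\infty_1,\infty_2\}$.

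Put $V_{P_*}=W$, and $V_P=V$ for $P\ne P_*$. Define
\[
E'=\bigotimes_{P\ne P_*}V_P,\qquad E=\bigotimes_{P\in\cP}V_P=W\otimes E',\qquad\Psi=\psi\otimes E'.
\]
Over $\F_2$, a nonzero pure tensor $\chi=\bigotimes_P\chi_P$ determines its factors $\chi_P$ uniquely. Let $\Sigma\subset E'$ be the set of pure tensors all of whose factors lie in~$T$. Then $|\Sigma|$ is a power of $|T|$, and so is odd. Put
\[
S_y=\{w\otimes t: w\in T_y,\ t\in\Sigma\}\qquad\mbox{and}\qquad S=\bigcup_{y\ne0}S_y.
\]
The sets $S_y$ are pairwise disjoint, and are disjoint from~$\Psi$. Two elements $w\otimes t$ and $w'\otimes t'$ of $S$ are congruent modulo $\Psi$ only if $t=t'$ and $w+w'\in\{0,\psi\}$. So \cref{Lemma:signs} applies to $\cC,P_*,E,\Psi,S$. Let $Z$ be the space that it provides, and put
\[
U=E\oplus Z^*,\qquad U^*=E^*\oplus Z.
\]

When $y$ is understood, write $g_P=g_y$ for $P=P_*$ and $g_P=g_0$ otherwise. For $\chi\in S_y$ and $P=\{i,j\}$ with $\Pi(\bar i,\bar j)\ne0$, define $\sigma_P(\chi)\in\{1,-1\}$ by
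\begin{equation}\label{Eq:sigma}
\sigma_P(\chi)\,\wh{g_P}(\chi_P)=\Pi(\bar i,\bar j)/q.
\end{equation}
For the other pairs $P$, put $\sigma_P=1$. Let $\nu_P$ and $D_i$ be given by \cref{Lemma:signs} for these functions. Let $\nu^0_P$ and $D^0_i$ be given by the same lemma, with the same space $Z$, when all the functions $\sigma_P$ are replaced by~$1$.

Finally, choose an odd prime $p\ge\max\{|\cC|,|V|,|W|,q'\}$ and injections $L_P\colon V_P\to\F_p$. Choose elements $a_{i,P}\in\F_p$ so that, for distinct colors $i$ and $j$, we have $a_{i,P}=a_{j,P}$ exactly when $P=\{i,j\}$. Let $\Omega=\F_p^{\cP}$, and define
\[
F_i(\chi)=\big(a_{i,P}\,L_P(\chi_P)\big)_{P\in\cP}\in\Omega\qquad(i\in\cC,\ \chi\in S).
\]
The purpose of these maps is the following property.
\begin{equation}\label{Eq:shift}
\parbox{0.8\textwidth}{For $P=\{i,j\}$, the difference $F_j(\chi)-F_i(\chi)$ depends only on the factors $\chi_{P'}$ with $P'\ne P$, and it determines these factors.}
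\end{equation}
In particular, $F_{\infty_2}(w\otimes t)-F_{\infty_1}(w\otimes t)$ depends only on~$t$. We denote it by $\Phi(t)$.

\subsection{The auxiliary graphs}

Fix a nonzero $y\in Y$. The graph $\Gamma_y$ has vertex set $K\times Z\times\Omega$. The vertices $(u_1,0,\omega)$ have color $\infty_1$, the vertices $(u_2,0,\omega)$ have color $\infty_2$, and every other vertex $(u,z,\omega)$ has color~$u$.

Let $(u,z,\omega)$ and $(u',z',\omega')$ have colors $i$ and~$j$. They are adjacent when $\Pi(u,u')\ne0$ and
\begin{equation}\label{Eq:adjacent}
\omega'-\omega=F_j(\chi)-F_i(\chi)\quad\mbox{for some }\chi\in S_y.
\end{equation}
In that case $u\ne u'$, so $P=\{i,j\}$ belongs to~$\cP$. By \eqref{Eq:shift}, the edge determines the factors $\chi_{P'}$ for $P'\ne P$. Let $\iota\colon V_P\to E$ be the injective linear map that places its argument in position $P$ and these factors in the other positions. The edge carries the function
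\[
G(a,z'')=g_P\Big(\iota^*\big(a+\nu_P(z'')+\nu^0_{\{u,u'\}}(z+z')\big)\Big),\qquad(a,z'')\in E^*\oplus Z.
\]
The coefficient of $G$ at $(\chi,\zeta)\in U$ is zero unless $\chi=\iota(w)$ for some $w\in V_P$, in which case
\begin{equation}\label{Eq:coeff}
\wh G(\chi,\zeta)=\wh{g_P}(w)\,(-1)^{\ip\chi{\nu^0_{\{u,u'\}}(z+z')}}\cdot\frac1{|Z|}\sum_{z''\in Z}(-1)^{\ip\chi{\nu_P(z'')}+\ip\zeta{z''}}.
\end{equation}
In particular, $G$ has mean $\rho$. Form the matrices $M_{(\chi,\zeta)}$ of $\Gamma_y$ as in \cref{Defn:patch}.

\begin{lemma}\label{Lemma:aux}
Let $(\chi,\zeta)\in U$ be nonzero.
\begin{enumerate}[$(i)$]
\item If $\chi\in S_y$, then all the eigenvalues of $M_{(\chi,\zeta)}$ lie in $\{\theta,-\rho\}$. In particular, this matrix has no zero row.
\item If $\chi=\psi\otimes t$ with $t\in\Sigma$, and $\zeta=0$, then $M_{(\chi,\zeta)}$ has entry $h(y)/q$ at each pair of vertices $(u_1,0,\omega)$ and $(u_2,0,\omega+\Phi(t))$, and is zero elsewhere.
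\item In all other cases, $M_{(\chi,\zeta)}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the ways in which \eqref{Eq:coeff} can be nonzero. If $w=0$, then $\chi=0$ and the sum over $z''$ vanishes, because $\zeta\ne0$. If $P\ne P_*$ and $w\in T$, or if $P=P_*$ and $w\in T_y$, then $\chi\in S_y$. The only other possibility is $P=P_*$ and $w=\psi$. Then $\chi=\psi\otimes t$ for some $t\in\Sigma$, and the edge joins $(u_1,0,\omega)$ to $(u_2,0,\omega+\Phi(t))$ for some~$\omega$. Here $z=z'=0$ and $\chi\in\Psi$. By \cref{Lemma:signs}~$(i)$ and \eqref{Eq:gy}, the coefficient is $h(y)/q$ if $\zeta=0$, and is $0$ otherwise. This proves $(ii)$ and~$(iii)$.

Now let $\chi\in S_y$. Since $\chi$ determines its factors, it lies in the image of the map $\iota$ of an edge exactly when \eqref{Eq:adjacent} holds for this particular $\chi$. In that case $w=\chi_P$. So $M_{(\chi,\zeta)}$ is a direct sum of matrices indexed by the sets
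\[
\big\{\big(u,z,\omega_0+F_{i(u,z)}(\chi)\big): (u,z)\in K\times Z\big\},\qquad\omega_0\in\Omega,
\]
where $i(u,z)$ is the color of the vertices with first two coordinates $(u,z)$. By \eqref{Eq:coeff} and \eqref{Eq:sigma} and \cref{Lemma:signs}~$(ii)$, each summand has $\big((u,z),(u',z')\big)$ entry
\[
D_{i(u,z)}(\chi,\zeta)\,D_{i(u',z')}(\chi,\zeta)\,\frac{\Pi(u,u')}q\,N_{uu'}(z,z'),
\]
where
\[
N_{uu'}(z,z')=|Z|^{-1/2}(-1)^{\ip\chi{\nu^0_{\{u,u'\}}(z+z')}}\quad\mbox{for }u\ne u',
\]
and $N_{uu}=0$. Conjugation by a diagonal matrix over $\{1,-1\}$ removes the two factors $D$. Apply \cref{Lemma:signs}~$(ii)$ to the maps $\nu^0$. It shows that, for $u\ne u'$, the character of $Z$ corresponding to $\zeta'\in Z^*$ is an eigenvector of $N_{uu'}$ with eigenvalue $D^0_u(\chi,\zeta')D^0_{u'}(\chi,\zeta')$. Hence the summand is similar to the direct sum, over $\zeta'\in Z^*$, of the matrices
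\[
\Big(D^0_u(\chi,\zeta')\,\frac{\Pi(u,u')}q\,D^0_{u'}(\chi,\zeta')\Big)_{u,u'\in K}.
\]
Each of these is similar to $\Pi/q$, which proves~$(i)$.
\end{proof}

\subsection{Joining the auxiliary graphs along a core}

The graph $\Gamma_y$ fails to be a patch only because of the matrices in \cref{Lemma:aux}~$(ii)$. We now combine these matrices into copies of~$H$.

\begin{proof}[Proof of \cref{Prop:patch}]
Choose distinct elements $b_x\in\F_p$ for $x\in Y$. Start with a set $Y\times\Omega$ of \emph{core} vertices. For each $2$-subset $\{x,x'\}$ of $Y$, taken in some order, add a new copy of $\Gamma_{x+x'}$ with its edge functions. For all $\omega\in\Omega$, identify its vertices
\[
(u_1,0,\omega)\ \mbox{ with }\ \big(x,(b_{x'}-b_x)\omega\big),\qquad
(u_2,0,\omega)\ \mbox{ with }\ \big(x',(b_{x'}-b_x)\omega\big).
\]
Call the result $\Gamma$. No edge joins two vertices of the same set $\{x\}\times\Omega$, and two different copies share at most one such set. So $\Gamma$ is a simple graph. We check \cref{Defn:patch} by means of \cref{Lemma:aux}.

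Let $\chi\in S_y$ and $\zeta\in Z^*$. Only the copies of $\Gamma_y$ contribute to $M_{(\chi,\zeta)}$. They correspond to the $q'/2$ disjoint pairs $\{x,x+y\}$, and so have disjoint vertex sets. The eigenvalue condition therefore follows from \cref{Lemma:aux}~$(i)$.

Let $\chi=\psi\otimes t$ with $t\in\Sigma$. For all $x\ne x'$ and all $\omega$, the matrix $M_{(\chi,0)}$ has entry $h(x+x')/q$ at the pair of core vertices $(x,\omega)$ and $\big(x',\omega+(b_{x'}-b_x)\Phi(t)\big)$, and it is zero elsewhere. On the core it is therefore a direct sum of copies of the matrix $H$ of \eqref{Eq:H}, indexed by the sets
\[
\big\{\big(x,\omega_0+b_x\Phi(t)\big):x\in Y\big\},\qquad\omega_0\in\Omega.
\]
The eigenvalue condition holds again. All other matrices $M_{(\chi,\zeta)}$ are zero, so $\Gamma$ is a $(\rho,\theta)$-patch.

It remains to count ports. Each of the $q'|\Omega|$ core vertices has port set
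\[
R_0=\big((\psi\otimes\Sigma)\times\{0\}\big)\cup(S\times Z^*).
\]
Its size is odd, because $|\Sigma|$ is odd and $|Z|$ is even. For each $y\ne0$, the copies of $\Gamma_y$ contain
\[
\frac{q'}2\big(|K||Z|-2\big)|\Omega|
\]
vertices outside the core. This number is a multiple of $q'$, and each of these vertices has the port set $S_y\times Z^*$, of even size. So the vertices can be partitioned into sets of size $q'$ having a common port set, and
\[
\frac1{q'}\sum_x|R_x|\equiv|\Omega|\,|R_0|\equiv1\pmod2.\qedhere
\]
\end{proof}

\section{Graphs and frames of every asymptotic shape}\label{Sec:proofs}

In this section, we deduce the two main theorems and translate them into the language of frames.

\begin{proof}[Proof of \cref{Thm:family}]
Apply \cref{Prop:assembly} to the patch of \cref{Prop:patch}. The resulting integer $L$ is odd, so we may choose $N_0$ such that every $B$ in the statement is sufficiently large and satisfies $B\equiv1\pmod L$. The integer $v$ of \cref{Prop:assembly} is
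\begin{equation}\label{Eq:v}
v=1+\frac{c(q'-e')(B-1)}{q-e}=\frac{q-cq'+c(q'-e')B}{q-e}.
\end{equation}
The last numerator is divisible by $q'$, and the denominator is odd. Therefore $q'\mid v$.

We obtain a graph on $n=vB$ vertices, of valency $k=\rho(v-1)B$, whose eigenvalues on $\vo^\perp$ lie in $\{r,s\}$, where $r=\theta B$ and $s=-\rho B$. Its adjacency matrix has trace zero, so $k+fr+(n-1-f)s=0$. This gives
\[
f=\frac{\rho}{\theta+\rho}\,v(B-1)=\frac{e'}{q'}\,v(B-1).
\]
Hence both eigenvalues occur, and the graph is strongly regular by \cref{Res:eig}. It is primitive, because $\mu=k+rs<k$ and
\[
\mu=\frac{\rho\theta B(\rho B-1)}{1-\rho}>0
\]
for large $B$. As $B\to\infty$ we have $v\to\infty$, so $k/n\to\rho$ and $f/n\to e'/q'$.
\end{proof}

\begin{proof}[Proof of \cref{Thm:main}]
The pairs $(e/q,\,e'/q')$ allowed by \cref{Thm:family} are dense in $[0,\frac12]\times[0,1]$. To see this, first choose $e'/q'$ close to the required second coordinate. Then take $q$ large. The odd multiples of $e'/q$ are spaced $2e'/q$ apart, so one of those below $\frac12$ is close to the required first coordinate. A diagonal choice of graphs from \cref{Thm:family} now proves the theorem for $x\le\frac12$.

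The complement of a primitive strongly regular graph is again primitive, with $k$ and $f$ replaced by $n-1-k$ and $n-1-f$. This proves the theorem for $x\ge\frac12$.
\end{proof}

\begin{corollary}\label{Cor:frames}
For every $(x,y)\in[0,1]^2$ there is a sequence of $\ell\times n$ two-distance tight frames, with inner products $a>0>b$, for which $n\to\infty$ and $|b|/(a-b)\to x$ and $\ell/n\to y$.
\end{corollary}
\begin{proof}
Let $\mathsf A$ be the adjacency matrix of a graph from \cref{Thm:family}, and put $\mathsf G=\mathsf A-sI_n-\rho J_n$. Since $k-s=\rho n$, the matrix $\mathsf G$ is $r-s$ times the orthogonal projection onto the $r$-eigenspace. It has constant diagonal, and its other entries are $1-\rho$ and $-\rho$. So it is the Gram matrix of an $f\times n$ two-distance tight frame with $|b|/(a-b)=\rho$. Similarly, $(r-s)I_n-\mathsf G$ is the Gram matrix of an $(n-f)\times n$ two-distance tight frame with $|b|/(a-b)=1-\rho$. Conclude as in the proof of \cref{Thm:main}.
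\end{proof}

\begin{remark}\label{Rem:BSHM}
\mbox{}
\begin{enumerate}[$(i)$]
\item
By \cref{Cor:frames}, no inequality that holds for all large two-distance tight frames can exclude an open set of values of $(\ell/n,\,a/b)$ with $0<\ell/n<1$ and $a/b<0$. If such a set is forbidden for balanced splittable Hadamard matrices, then a proof must use the nature of their entries.

\item
Suppose that a primitive strongly regular graph is associated with a balanced splittable Hadamard matrix, as in \cite{JLS}. Then the matrix $(\ell-b)I_n+(a-b)\mathsf A+bJ_n$ has eigenvalues $0$ and $n$, where $a$ and $b$ are integers. Hence $r-s$ divides~$n$. In \cref{Thm:family}, the odd integer $c$ divides $r-s$, whereas \eqref{Eq:v} gives $v\equiv1\pmod c$. So for $c>1$ our graphs are not associated with balanced splittable Hadamard matrices.

\item
We have made no attempt to keep $N_0$ small. The graphs produced by the proof are far too large to appear in tables of parameters.
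\end{enumerate}
\end{remark}

\section{Open questions}\label{Sec:open}

The following problems are left open by our work.

\begin{enumerate}[$(i)$]
\item
Is every point of $[0,1]^2$ a limit of shapes of graphs associated with balanced splittable Hadamard matrices? By \cref{Rem:BSHM}~$(ii)$, a first step would be a version of \cref{Thm:main} in which $r-s$ divides~$n$.

\item
Does the conclusion of \cref{Thm:family} hold for every sufficiently large power $B$ of $2$ for which $v$ is an integer? What are the smallest examples with $c>1$?

\item
The limiting shapes in \cref{Thm:family} have dyadic coordinates. Are there families of the same form for which $q$ and $q'$ are not powers of~$2$?

\item
\cref{Thm:main} concerns the closure of the set of shapes, and the parameter sets that we use are very sparse. Do strongly regular graphs exist for a positive proportion of the feasible parameter sets, ordered by the number of vertices?
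\end{enumerate}

\end{document}
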